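# Short-range impurities near saddle points: sign and magnitude of the levitation of 2D delocalized states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landau-level mixing acts in two ways on a short-range impurity near a saddle point. It renormalizes the impurity strength, as Gramada and Raikh found. It also deforms the cyclotron orbit, which is equivalent to changing the shape of the saddle. The second effect is shown to dominate in a high Landau level $N$, where the shift of the delocalized state by strong impurities is obtained in closed form. The shift is upward for every saddle shape and grows as $N^2$, while the strength renormalization contributes an upward term of order $N^{5/3}$. For weak impurities the shift is calculated exactly in every Landau level.

## I. Introduction

Where the delocalized states (DS's) of a two-dimensional electron gas go as the magnetic field $B$ is lowered is an old question. Scaling arguments [1,2] predict that they float upward, and experiment supports this [3]. Simulations show that the outcome depends on the type of disorder [4–6]. Sign-symmetric disorder cannot move a DS within an isolated Landau level (LL), so any shift must come from LL mixing.

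Analytical results concern weak levitation in a smooth potential, where the DS is controlled by a network of saddle points [7]. Shahbazyan and Raikh [8] considered resonant mixing near a saddle. Haldane and Yang [9] found a shift proportional to $(N+\frac12)B^{-3}$, and Fogler [10] extended their approach to lower fields. None of these papers includes short-range impurities.

These were added by Gramada and Raikh [11]. For a symmetric saddle of curvature $m_e\Omega^2$ and impurities of radius $a$ and concentration $n$, they estimated $\delta E\sim nl^2(\hbar\Omega^4/\omega_c^3)\ln(l/a)$. Here $l$ is the magnetic length and $\omega_c$ the cyclotron frequency. They inferred the sign from two limiting positions of the impurity and did not calculate the coefficient. The level number entered only through a renormalization constant that decreases with $N$. We know of no later calculation of this shift.

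In this paper we evaluate the average over the impurity position. The main result is that strong impurities in a high level shift the DS by

$$\delta E=nl^2\,\frac{\hbar\Omega^4}{\omega_c^3}\Big[(3\pi-8)(2N+1)^2+C\,(2N+1)^{5/3}\ln\frac{l^2}{Na^2}\Big],\qquad C>0 . \tag{1}$$

Each term is given to leading order in $N$. The second is the mechanism of Ref. [11]. The first is new and comes from the deformation of the cyclotron orbit. We generalize it to saddles of any shape, and for a symmetric saddle we show that it is positive at every impurity strength. For weak impurities we obtain the shift in all levels, including $N=0$.

The paper is arranged as follows. Sections II and III reduce the problem to a single function of two variables. Section IV treats weak impurities. The transmission in a high level is found in Sec. V and averaged in Sec. VI. The strength renormalization is studied in Sec. VII. Section VIII collects the results and states their limits.

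## II. Hamiltonian

With $\hbar=m_e=1$, so that $l^2=1/\omega_c$, we take

$$H=H_0+U\delta(\mathbf r-\mathbf r_0),\qquad H_0=\tfrac12\boldsymbol\Pi^2+\tfrac12(\Omega_y^2y^2-\Omega_x^2x^2), \tag{2}$$

where $\boldsymbol\Pi$ is the kinetic momentum. Following Fertig and Halperin [12], we separate $H_0=\omega(\hat N+\frac12)+h$ into cyclotron and drift parts. The equations of motion

$$\ddot x=\Omega_x^2x-\omega_c\dot y,\qquad \ddot y=-\Omega_y^2y+\omega_c\dot x$$

have solutions proportional to $e^{\pm i\omega t}$ and $e^{\pm\lambda t}$, with

$$\omega^2-\lambda^2=\omega_c^2+\Omega_y^2-\Omega_x^2,\qquad \omega\lambda=\Omega_x\Omega_y . \tag{3}$$

The cyclotron orbit is an ellipse whose $x$ and $y$ axes are in the ratio $r=(\omega^2-\Omega_y^2)/\omega\omega_c$. The separatrices of the drift have slopes $\pm r'$, where $r'=\lambda\omega_c/(\Omega_y^2+\lambda^2)$.

Write $\mathbf r=(X+x_c,\,Y+y_c)$, where $(X,Y)$ is the guiding center. The condition $[x,y]=0$ gives $[X,Y]=-[x_c,y_c]\equiv il_*^2$. The condition $[x,\dot x]=i$ then gives

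$$l_*^2=(\lambda/r'+\omega r)^{-1}=\omega_c/(\omega^2+\lambda^2).$$

We choose coordinates in which the cyclotron orbit is a circle: $X=l_*r^{1/2}\xi$ and $Y=l_*r^{-1/2}\eta$, so that $[\xi,\eta]=i$. In these coordinates

$$h=\frac\lambda2\Big(\frac{\eta^2}{s}-s\,\xi^2\Big),\qquad s=rr'=\frac{\Omega_x}{\Omega_y}\,\frac{\omega^2-\Omega_y^2}{\omega^2+\Omega_x^2}\equiv\tan\Big(\frac\pi4-\frac\chi2\Big). \tag{4}$$

These formulas are exact. The angle $\chi$ describes the shape of the saddle as seen by the impurity: the separatrices cross at angles $\pi/2\pm\chi$.

Without LL mixing, $\lambda_0=\Omega_x\Omega_y/\omega_c$ and $\sin\chi_0=(\Omega_y^2-\Omega_x^2)/(\Omega_y^2+\Omega_x^2)$. Expanding Eqs. (3) and (4) to first order in $\lambda_0/\omega_c$ gives

$$\chi=\chi_0+\frac{2\lambda_0}{\omega_c},\qquad l_*^2\lambda=l^2\lambda_0\Big(1-\frac{3\lambda_0}{\omega_c}\tan\chi_0\Big). \tag{5}$$

Thus mixing increases $\chi$ for every saddle. This correction was dropped from the impurity term in Ref. [11]. Apart from the logarithm, it is of the same order as the effect retained there.

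## III. Renormalization of the impurity and of the saddle

The $\delta$ function fixes the sum of the guiding-center and cyclotron coordinates. Let $z=(\xi_0,\eta_0)$ be the rescaled impurity position. In level $N'$ the impurity therefore couples only to the displaced oscillator state $|N',z\rangle$, in which $(\xi-\xi_0)^2+(\eta-\eta_0)^2=2N'+1$. The normalization follows from integrating over $\mathbf r_0$:

$$\langle\mathbf r_0|\frac1{E-H_0}|\mathbf r_0\rangle=\frac1{2\pi l_*^2}\sum_{N'}\langle N',z|\frac1{E-\omega(N'+\frac12)-h}|N',z\rangle . \tag{6}$$

Put $\varepsilon=E-\omega(N+\frac12)$. To first order in $1/\omega_c$, the terms with $N'\ne N$ add up to $-\mathcal L/\omega_c$, where $\mathcal L=\sum_{N'\neq N}(N'-N)^{-1}$. As in Ref. [11], this sum is cut off at $N'\sim l^2/a^2$, so that $\mathcal L\simeq\ln(l^2/Na^2)$ for large $N$.

Level $N$ is then governed by

$$h+g^{-1}|\phi\rangle\langle\phi|,\qquad \phi=|N,z\rangle,\qquad g=\frac{2\pi l_*^2}{U}+\frac{\mathcal L}{\omega_c}. \tag{7}$$

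The scattering matrix of such a rank-one perturbation has the standard form (cf. Refs. [11,13])

$$S=S_0-\frac{2\pi i\,\phi_{\rm out}\phi_{\rm in}^\dagger}{g-G},\qquad G=\langle\phi|(\varepsilon-h+i0)^{-1}|\phi\rangle . \tag{8}$$

Here $\phi_{\rm in}$ and $\phi_{\rm out}$ are the overlaps of $\phi$ with the two incoming and the two outgoing states. The clean saddle has transmission $T_0=(1+e^{-2\pi\varepsilon/\lambda})^{-1}$.

Following Refs. [8,11], we place the DS at the energy where the transmission $T$, averaged over the nodes of the network, equals $1/2$. The saddle heights are broadly distributed, so averaging over them amounts to integrating over $\varepsilon$. To first order in $n$,

$$\delta E=2\pi n\,\langle l_*^2\lambda\,\mathcal A\rangle,\qquad \mathcal A(\chi,\kappa)=\int\frac{d^2z}{2\pi}\int\frac{d\varepsilon}{\lambda}\,(T_0-T),\qquad \kappa=\lambda g . \tag{9}$$

The brackets denote the average over saddles and impurity strengths. The shift is measured from $\omega(N+\frac12)$, which already contains the levitation due to the smooth potential.

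The antiunitary reflection $\xi\leftrightarrow\eta$ interchanges transmission and reflection and takes $h(\chi)$ to $-h(-\chi)$. Hence

$$\mathcal A(-\chi,-\kappa)=-\mathcal A(\chi,\kappa).$$

We assume that the signs of the smooth potential and of $U$ are independent and symmetrically distributed. Then Eq. (9) vanishes without mixing. Inserting Eqs. (5) and (7), we obtain

$$\delta E=2\pi nl^2\Big\langle\frac{\lambda^2}{\omega_c}\Big[2\partial_\chi-3\tan\chi\,(1+\kappa\partial_\kappa)+\mathcal L\,\partial_\kappa\Big]\mathcal A\Big\rangle . \tag{10}$$

From here on $\lambda$, $\chi$ and $\kappa=2\pi l^2\lambda/U$ take their unmixed values. The last term in Eq. (10) is the mechanism of Ref. [11]. We call the remaining terms the deformation term.

## IV. Weak impurities

To first order in $1/\kappa$, integration over $z$ turns the impurity into a constant potential. Therefore

$$\mathcal A=\frac1\kappa+\frac{c_N(\chi)}{\kappa^2}+\dots$$

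To find $c_N$, introduce $u,v=(s^{-1/2}\eta\pm s^{1/2}\xi)/\sqrt2$. Then $[u,v]=i$ and $h=\frac\lambda2(uv+vu)$. The step functions $\Theta(v)$ and $\Theta(u)$ commute with $h$ and select an incoming and an outgoing channel, so $T={\rm tr}\,\Theta(u)S\Theta(v)S^\dagger$.

We expand $S$ in the Dyson series in $V=g^{-1}|\phi\rangle\langle\phi|$. For an operator that commutes with $h$, the trace per unit time equals $\int{\rm tr}\,(\cdot)\,d\varepsilon/2\pi$. The second-order term is therefore

$$\int d\varepsilon\,(T_0-T)^{(2)}=2\pi\int_{-\infty}^0dt\;{\rm Tr}\,[\Theta(u),V]\,[V(t),\Theta(v)] . \tag{11}$$

Let $W_k=e^{i(k_vu-k_uv)}$ be the magnetic translation by a vector $k$. Integration over $z$ replaces $V\otimes V$ by

$$g^{-2}\int\frac{d^2k}{2\pi}\,e^{-k^2/2}L_N^2(k^2/2)\;W_k^\dagger\otimes W_k ,$$

where $L_N$ is a Laguerre polynomial and $k^2=k_\xi^2+k_\eta^2$.

Time evolution sends $k_u\to k_u/y$ and $k_v\to yk_v$, with $y=e^{\lambda t}$. The Weyl symbols of the two commutators are plane waves restricted to the strips $|u|<|k_u|/2$ and $|v|<y|k_v|/2$. They carry the signs $-{\rm sgn}\,k_u$ and $-{\rm sgn}\,k_v$. Integrating their product over the resulting rectangle, we find

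$${\rm Tr}\,[\Theta(u),W_k^\dagger][W_k(t),\Theta(v)]=\frac{2y\sin^2[(1-y)k_uk_v/2]}{\pi(1-y)^2k_uk_v}. \tag{12}$$

The time integral of Eq. (12) is $\mathcal S(k_uk_v/2)/\pi\lambda$, where $\mathcal S(x)=\int_0^x t^{-2}\sin^2t\,dt$. In polar coordinates this gives

$$c_N(\chi)=\frac1\pi\int_0^\infty dx\,e^{-x}L_N^2(x)\int_0^{2\pi}d\theta\;\mathcal S\Big(x\,\frac{\sin\chi-\cos\theta}{2\cos\chi}\Big). \tag{13}$$

The function $\mathcal S$ is odd and increasing. The $\chi$ derivative of its argument is $x(1-\sin\chi\cos\theta)/2\cos^2\chi$, which is positive. Hence $c_N$ is odd and strictly increasing.

With $\hbar/\tau=nm_e\langle U^2\rangle/\hbar^2$, Eq. (10) becomes

$$\delta E=\frac{\hbar}{2\pi\tau}\Big[\big\langle 2c_N'+3c_N\tan\chi\big\rangle-\mathcal L\Big]. \tag{14}$$

The term $-\mathcal L$ is the ordinary second-order shift of the whole LL, which is present without any saddle. The other term is positive. Thus weak impurities raise the DS above the shifted level *for every $N$ and every saddle shape*.

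For $N=0$, the $x$ integral in $c_0'(0)$ is elementary:

$$c_0'(0)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{\ln(1+\cos^2\theta)}{\cos^2\theta}=2(\sqrt2-1). \tag{15}$$

For $N\to\infty$ one may replace $\mathcal S$ by $\pm\pi/2$, which gives $c_N\to2\chi$.

## V. Transmission coefficient in a high level

For $N\gg1$ the state $\phi$ is concentrated on a ring of radius $R=\sqrt{2N+1}$ about $z$. A similar picture describes classical collisions with antidots [14]. The relevant energies are $|\varepsilon|\sim\lambda R^2$, so tunneling may be neglected in the leading order.

The curve $h=\varepsilon$ has two branches, $j=1,2$. Correspondingly $G=G_1+G_2$, and we write $\Gamma_j=-{\rm Im}\,G_j$. Equation (8) takes the Breit–Wigner form [15]

$$T_0-T=Q\,{\rm sgn}\,\varepsilon,\qquad Q=\frac{4\Gamma_1\Gamma_2}{|g-G|^2}, \tag{16}$$

where $Q$ is the probability of switching branches. Its integrated weight is exponentially small unless the ring crosses both branches.

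Let $h(\theta)$ be the value of $h$ on the ring. Assign the weight $\rho=1/|h'(\theta)|$ to each of the four crossings. Denote by $\rho_j$ and $\tilde\rho_j$ the weights at which branch $j$ enters and leaves the ring. In the WKB approximation the two crossings interfere:

$$\Gamma_j=\tfrac12\big|\rho_j^{1/2}+\tilde\rho_j^{1/2}e^{i\varphi_j}\big|^2,\qquad G=\oint\frac{d\theta/2\pi}{\varepsilon-h(\theta)+i0}-i\sum_j(\rho_j\tilde\rho_j)^{1/2}e^{i\varphi_j}. \tag{17}$$

Up to a constant, $\varphi_j$ is the area of the part of the disk on the low-energy side of branch $j$.

The key point is that $\varepsilon-h(\theta)$ is a trigonometric polynomial of degree two with four real zeros. In the variable $e^{i\theta}$, all poles of the integrand lie on the unit circle, and there is no residue at $0$ or $\infty$. The integrals along contours just inside and just outside the circle therefore both vanish. Their sum and difference give

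$${\rm P}\!\oint\frac{d\theta}{\varepsilon-h(\theta)}=0,\qquad \rho_1+\rho_2=\tilde\rho_1+\tilde\rho_2\equiv\Lambda . \tag{18}$$

Put $q=\rho_1/\Lambda$, $p=\tilde\rho_1/\Lambda$, $\mu_1=\sqrt{pq}$ and $\mu_2=\sqrt{(1-p)(1-q)}$. Then

$$g-G=i\Lambda D,\qquad D=1-ig/\Lambda+\mu_1e^{i\varphi_1}+\mu_2e^{i\varphi_2}. \tag{19}$$

The phases are of order $N$, and no combination $k_1\varphi_1+k_2\varphi_2$ is stationary. Indeed, $\partial_\varepsilon\varphi_j$ is a time of flight and is positive, so stationarity in $\varepsilon$ requires $k_1k_2<0$. On the other hand, $\nabla_z\varphi_j$ is the chord of branch $j$ rotated by $\pi/2$. The two branches run in opposite directions along the axis that separates them, so stationarity in $z$ requires $k_1k_2>0$. In Eq. (9) we may therefore average over the two phases independently.

Define

$$P=p+q-2pq,\qquad m=p+q-1,\qquad d=p-q,\qquad \gamma=(g/\Lambda)^2 .$$

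The phase average, derived in Appendix A, is

$$\bar Q=\frac{(1-\gamma)(\gamma+P)+\gamma\,(Z-\gamma m^2/Z)}{(1+\gamma)^2},\qquad Z=\sqrt{\gamma^2+2P\gamma+d^2}. \tag{20}$$

It is even in $g$, equals $P$ at $g=0$, and obeys

$$\frac{P}{1+\gamma}\le\bar Q\le\frac{1-m^2}{1+\gamma}. \tag{21}$$

At $g=0$ the whole distribution of $Q$ is simple. Multiplying out $|D|^2Q$ shows that

$$Q=P+2\mu_1\mu_2\cos\Phi,\qquad e^{i\Phi}=\frac{e^{i(\varphi_1+\varphi_2)}+\mu_1e^{i\varphi_2}+\mu_2e^{i\varphi_1}}{1+\mu_1e^{i\varphi_1}+\mu_2e^{i\varphi_2}} . \tag{22}$$

Since $\mu_1+\mu_2\le1$, every positive power of $e^{i\Phi}$ expands in nonnegative powers of $e^{i\varphi_1}$ and $e^{i\varphi_2}$, with no constant term. Thus $\Phi$ is uniformly distributed.

## VI. Reduction of the average transmittancy

From now on we measure $z$ in units of $R$ and put $e=\varepsilon\cos\chi/\lambda R^2$. On the ring,

$$\frac{\cos\chi}{\lambda R^2}\,[h(\theta)-\varepsilon]=-\tfrac12\cos2\theta-b_1\cos\theta+b_2\sin\theta+b_0 , \tag{23}$$

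where $b_1=(1-\sin\chi)\xi_0$, $b_2=(1+\sin\chi)\eta_0$, and

$$e=\frac{\sin\chi}2+\frac{b_2^2}{2(1+\sin\chi)}-\frac{b_1^2}{2(1-\sin\chi)}-b_0 . \tag{24}$$

Taking the $b$'s as integration variables in Eq. (9), we get

$$\mathcal A=\frac{R^4\,\Psi}{2\pi\cos^3\chi},\qquad \Psi=\int d^3b\;\bar Q\,{\rm sgn}\,e . \tag{25}$$

At fixed $b$ the crossing points do not depend on $\chi$. Their assignment to branches changes only at $e=0$. So a change of $\chi$ merely moves the surface $e=0$. The rescaling of $g$ by $\cos\chi$ plays no role in the two cases we need, $g=0$ and $\chi=0$.

Equation (24) gives $\partial_\chi e=\frac12\Delta\cos\chi$, with $\Delta=1-|z|^2$. Therefore

$$\Psi'=\tfrac12\cos^3\chi\int d^2z\;\Delta\,(\bar Q_++\bar Q_-), \tag{26}$$

where $\bar Q_\pm$ are the limits $e\to\pm0$.

The integral runs over the rhombus in which the ring crosses both separatrices. Let the ring cut from separatrix $i$ a chord of half-length $\ell_i$, whose midpoint lies at distance $t_i$ from the saddle. Then $\ell_i^2-t_i^2=\Delta$. The two crossings have weights

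$$\rho=\frac{1}{\lambda R^2\,\ell_i\,|t_i\pm\ell_i|}=\frac{|1\mp\alpha_i|}{\lambda R^2|\Delta|},\qquad \alpha_i=t_i/\ell_i . \tag{27}$$

The rhombus consists of the unit disk and four corners.

*Disk, $\Delta>0$.* The saddle lies inside the ring. The drift enters along one separatrix and leaves along the other, and $\gamma=\gamma_0\equiv(\kappa R^2\Delta/2)^2$. Passing through $e=0$ interchanges the two exits, so $p\to1-p$ and $P\to1-P$. Equations (20) and (21) give

$$\bar Q_++\bar Q_-\ge\frac1{1+\gamma_0},\qquad\text{with equality at } g=0 . \tag{28}$$

The product $\mu_1\mu_2$ is unchanged by $p\to1-p$. By Eq. (22), $Q_+$ and $1-Q_-$ then have the same distribution at $g=0$. In other words, a strong impurity whose ring encloses the saddle erases the step in the transmission.

*Corners, $\Delta<0$.* The ring crosses two adjacent arms twice each, and $\alpha_i>1$. On one side of $e=0$ both arms belong to the same branch, so $Q=0$. On the other side, $q,p=(\alpha_1\pm1)/(\alpha_1+\alpha_2)$, which gives

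$$P=\frac{2(1+\alpha_1\alpha_2)}{(\alpha_1+\alpha_2)^2},\qquad 1-m^2=\frac{4\alpha_1\alpha_2}{(\alpha_1+\alpha_2)^2},\qquad \gamma=\frac{4\gamma_0}{(\alpha_1+\alpha_2)^2}. \tag{29}$$

The two regions contribute to Eq. (26) with opposite signs. We now show that the disk wins.

**Symmetric saddle, any strength.** At $\chi=0$, map a corner point to the point with coordinates $(\ell_1,\ell_2)$. This takes each corner onto one quadrant of the disk and preserves $|\Delta|$. The area element is $d^2z=d\ell_1d\ell_2/\alpha_1\alpha_2$. By Eqs. (21) and (29),

$$\frac{\bar Q}{\alpha_1\alpha_2}\le\frac1{\gamma_0+(\alpha_1+\alpha_2)^2/4}<\frac1{1+\gamma_0}. \tag{30}$$

Comparing with Eq. (28) point by point, we conclude that $\Psi'(0)>0$ *for every impurity strength*.

This also provides a check. For weak impurities $\bar Q\to(1-m^2)/\gamma$. The same map then reduces the integral in Eq. (26) to

$$(\kappa R^2)^{-2}\int_{\rm disk}d^2z\,\big(2\ell_1^{-2}+2\ell_2^{-2}\big)=\frac{8\pi}{(\kappa R^2)^{2}}.$$

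Hence $\partial_\chi\mathcal A=2/\kappa^2$, in agreement with the independent result $c_N\to2\chi$ of Sec. IV.

**Strong impurities, any shape.** For $|\kappa|R^2\ll1$ we set $g=0$. The disk contributes $\int\Delta\,d^2z=\pi/2$. The corners are evaluated in Appendix B. Together they give

$$\Psi'=\tfrac{3\pi}2(\cos\chi+\chi\sin\chi)-4(1+\sin^2\chi).$$

Since $\Psi(0)=0$ by symmetry,

$$\Psi(\chi)=3\pi\sin\chi-\tfrac{3\pi}2\,\chi\cos\chi-6\chi+\sin2\chi . \tag{31}$$

As a check, $\Psi(\pi/2)=0$, as it must be: when the separatrices merge, the region of $b$ in which both branches are crossed shrinks to nothing.

The deformation term of Eq. (10) is now

$$\delta E_{\rm def}=nl^2R^4\Big\langle\frac{\lambda^2}{\omega_c}\,\frac{2\Psi'+3\Psi\tan\chi}{\cos^3\chi}\Big\rangle . \tag{32}$$

At $\chi=0$ the last fraction equals $3\pi-8$. For a smooth distribution of shapes, the derivative in Eq. (10) can be moved onto the distribution. Only the leading asymptotics of $\mathcal A$ itself is then needed.

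The fraction in Eq. (32) is positive for every $\chi$. It is even, so take $0<\chi<\pi/2$ and put $F=\Psi'\cos\chi+\Psi\sin\chi$. Then

$$F'=-3\cos\chi\,(2\chi+\sin2\chi-\pi\sin\chi).$$

The expression in parentheses vanishes at both ends of the interval. Its derivative, $\cos\chi\,(4\cos\chi-\pi)$, is first positive and then negative, so the expression is positive inside. Hence $F$ decreases to $F(\pi/2)=0$, and $F>0$. Since $(\Psi/\cos\chi)'=F/\cos^2\chi$, we also have $\Psi>0$. Therefore

$$2\Psi'+3\Psi\tan\chi=\frac{2F}{\cos\chi}+\Psi\tan\chi>0 .$$

**Dependence on the criterion.** The condition $\langle T\rangle=1/2$ is not exact for a network with random nodes. Replace $T$ in Eq. (9) by any increasing function $w(T)$ with $w(0)=0$ and $w(T)+w(1-T)=1$. Take $\chi=0$ and $g=0$.

Because $Q_+$ and $1-Q_-$ have the same distribution, the disk still contributes exactly $\pi/2$. The corners subtract at most $\int_{\rm corners}|\Delta|\,d^2z=\pi/2-4/3$. The coefficient $3\pi-8\approx1.42$ is therefore replaced by a number between $4/3$ and $\pi/2$, whatever $w$ is.

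## VII. Effect of the strength renormalization

It remains to find $\partial_\kappa\mathcal A$ at $\kappa=0$. We do this first for a high level and then for the lowest one.

The natural size of this derivative is $N^3$, because the volume in Eq. (9) is of order $N^2$ and $T$ varies on the scale $\kappa\sim1/N$. This term vanishes, since $\bar Q$ is even in $g$.

The term of order $N^2$ vanishes too. As long as the nonoscillating part of $G$ is imaginary, $T$ is unchanged if all propagation amplitudes are conjugated and $g$ is replaced by $-g$. This operation preserves the distribution of the rapid phases. The first identity in Eq. (18) has no correction of relative order $1/N$, because with $R^2=2N+1$ the Weyl expansion proceeds in powers of $N^{-2}$. The same symmetry removes the tunneling layer $|\varepsilon|\lesssim\lambda$, where the amplitudes also contain the elements of $S_0$.

What survives comes from the caustic, where the ring touches one branch, say the first, and crosses the other. It can touch only from the region between the branches. The uniform Airy approximation therefore reads

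$$G_1=\Lambda_0\,{\rm Ai}(x)\big[{\rm sgn}\,\varepsilon\;{\rm Bi}(x)-i\,{\rm Ai}(x)\big], \tag{33}$$

with $x>0$ on the side where the ring misses the branch.

The Airy layer occupies a fraction $N^{-2/3}$ of the volume, or $N^{4/3}$ per unit of $x$. In this layer $\lambda\Lambda_0\sim N^{-2/3}$, whereas $\lambda G_2\sim N^{-1}$. Equation (16) then gives, at $g=0$,

$${\rm sgn}\,\varepsilon\;\partial_gQ=\frac{8\Gamma_2}{\Lambda_0^2}\,\frac{{\rm Bi}}{{\rm Ai}\,({\rm Ai}^2+{\rm Bi}^2)^2}. \tag{34}$$

Near a zero of ${\rm Ai}$ one must keep $G_2$ in the denominator of Eq. (16). This turns the pole of Eq. (34) into a principal value. It also adds a term proportional to ${\rm Re}\,G_2$, which vanishes on averaging over $\varphi_2$.

The oscillating region $x\to-\infty$ joins the WKB region, whose contribution is zero, so it is cut off smoothly. Appendix C shows that the resulting integral over $x$ is positive. The prefactor in Eq. (34) is positive over the whole caustic. Collecting powers of $N$, we obtain

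$$\partial_\kappa\mathcal A\simeq\frac{C(\chi)}{2\pi}\,(2N+1)^{5/3},\qquad C(\chi)>0 . \tag{35}$$

The remaining singular regions contribute less:

| Region | Volume | Size of $\partial_\kappa T$ | Contribution |
|---|---|---|---|
| Ring passes through the saddle | $N^{1/2}$ | $\lesssim N$ | $\lesssim N^{3/2}$ |
| Ring touches both branches | $N^{2/3}$ | $N^{2/3}$ | $N^{4/3}$ |
| Tangency within the tunneling layer | $N^{1/3}$ | $\lesssim N$ | $\lesssim N^{4/3}$ |

Equations (10), (32) and (35) give Eq. (1), with $C=C(0)$.

In the lowest level the two mechanisms are related by an exact identity. Replace $\phi$ by $e^{\epsilon h}\phi$ in Eq. (8). To first order in $\epsilon$, the numerator is multiplied by $e^{2\epsilon\varepsilon}$, and $G$ becomes $e^{2\epsilon\varepsilon}(G-2\epsilon)$. At $g=0$ this is the same as setting $g=2\epsilon$.

On the other hand, for $N=0$,

$$\phi(u)\propto\exp\big(-\tfrac12e^{-i\chi}u^2+\beta u\big).$$

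Here the complex number $\beta$ encodes the impurity position, and the area element in Eq. (9) is $d^2\beta/\cos\chi$. The operator $e^{\epsilon h}$ sends $u\to e^{-i\epsilon\lambda}u$. It therefore rotates $\beta$ and increases $\chi$ by $2\epsilon\lambda$. Comparing the two descriptions gives

$$\partial_\kappa(\mathcal A\cos\chi)=\partial_\chi(\mathcal A\cos\chi)\qquad(N=0,\ \kappa=0). \tag{36}$$

For a symmetric saddle this yields

$$\delta E=2\pi nl^2\,\frac{\lambda^2}{\omega_c}\,(\mathcal L+2)\,\partial_\chi\mathcal A . \tag{37}$$

So in the lowest level the deformation changes the result of Ref. [11] only by replacing $\mathcal L$ with $\mathcal L+2$.

## VIII. Conclusion

For strong impurities in a high level, both mechanisms raise the DS, for every saddle shape. The deformation of the cyclotron orbit gives the leading term. In terms of the cyclotron radius $R_c=l\sqrt{2N+1}$, a symmetric saddle gives

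$$\delta E\simeq(3\pi-8)\,nR_c^4\,\frac{m_e\Omega^4}{\omega_c^2}. \tag{38}$$

This exceeds the estimate of Ref. [11] by a factor of order $N^2/\ln(l/a)$. At fixed $N$ it varies as $B^{-4}$. At fixed Fermi energy it varies as $B^{-6}$. The impurity need only satisfy $|U|\gg m_e\Omega^2R_c^2l^2$, so the strong renormalization assumed in Ref. [11] is not required.

The smooth potential alone raises the threshold of the same saddle by $\hbar(N+\frac12)(\omega-\omega_c)\simeq(N+\frac12)\hbar\Omega^4/2\omega_c^3$, which has the scaling found in Ref. [9]. The ratio of Eq. (38) to this shift is $4(3\pi-8)nR_c^2$. The importance of the impurities is thus set by $nR_c^2$ rather than by $nl^2$. They begin to compete with the smooth potential at a concentration smaller by a factor of order $N$.

The results have the following limits.

1. We keep the first order in $nR_c^2$ and in $\lambda/\omega_c$, and take the large-$N$ limit afterwards. As in Ref. [11], the saddle is parabolic and the impurity has zero range. Anharmonic terms would spoil Eq. (18) and could enhance the renormalization term.
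2. The relation between the node transmission and the DS energy is the usual network criterion. We do not derive it. Section VI shows that the leading coefficient in Eq. (1) is insensitive to its form.
3. Equations (14) and (36) are exact to the stated orders. The large-$N$ results are WKB asymptotics, with errors estimated by power counting. We have shown that $C$ is positive but have not evaluated it.
4. For strong impurities in the lowest level, Eq. (37) reduces the problem to one number, $\partial_\chi\mathcal A$ at $\chi=\kappa=0$. We have not proved that it is positive. For that case the sign still rests on the argument of Ref. [11].

## Appendix A: Phase average

From Eqs. (17) and (19),

$$Q=\frac{(1+m+2\mu_1\cos\varphi_1)(1-m+2\mu_2\cos\varphi_2)}{|D|^2}.$$

We use the identities $\mu_1^2-\mu_2^2=m$, $\mu_1^2+\mu_2^2=1-P$ and $m^2=1-2P+d^2$.

Shift both phases by $\arg(1-ig/\Lambda)$. This replaces the constant term of $D$ by $\nu=\sqrt{1+\gamma}$. In the shifted phases, let $J_{jk}$ be the average of $\cos(j\varphi_1+k\varphi_2)/|D|^2$. Two successive Poisson integrals give

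$$J_{00}=\big[(\nu^2+m)^2-4\nu^2\mu_1^2\big]^{-1/2}=1/Z .$$

The function $1/D$ contains only nonnegative powers of $e^{i\varphi_1}$ and $e^{i\varphi_2}$. Its average is therefore $1/\nu$, while its averages with $e^{i\varphi_1}$, $e^{i\varphi_2}$ and $e^{i(\varphi_1+\varphi_2)}$ vanish. Writing $1/D=D^*/|D|^2$ turns these statements into four linear equations, with solution

$$2\nu\mu_1J_{10}=1-\frac{\nu^2+m}Z,\qquad 2\nu\mu_2J_{01}=1-\frac{\nu^2-m}Z,$$

$$2\mu_1\mu_2J_{1,-1}=\frac{\gamma+P}Z-1,\qquad \nu J_{11}=-\mu_1J_{01}-\mu_2J_{10}.$$

Undoing the shift, we have

$$\bar Q=(1-m^2)J_{00}+\frac2\nu\big[(1-m)\mu_1J_{10}+(1+m)\mu_2J_{01}\big]+2\mu_1\mu_2\Big[J_{1,-1}+\frac{1-\gamma}{1+\gamma}J_{11}\Big].$$

Substituting the $J$'s gives Eq. (20).

To prove Eq. (21), note that $P^2-d^2=4\mu_1^2\mu_2^2\ge0$. Hence $\gamma+|d|\le Z\le\gamma+P$.

For the lower bound,

$$Z-\gamma m^2/Z\ge\gamma+|d|-m^2\ge\gamma+2P-1 .$$

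The numerator of Eq. (20) is then at least $P(1+\gamma)$.

For the upper bound, $Z-\gamma m^2/Z$ increases with $Z$. The numerator is therefore at most

$$\gamma+P-\frac{\gamma^2m^2}{\gamma+P}\le\gamma(1-m^2)+P(1+m^2).$$

Finally, $|m|\le1-P$ implies $P(1+m^2)\le1-m^2$.

## Appendix B: Corner integrals

Consider the corner in which the ring crosses two arms enclosing an angle $\psi=\pi/2\mp\chi$. Put $c=\cos\psi$.

Let the center of the ring lie at distances $\cos a_1$ and $\cos a_2$ from the two arms, counted positive toward the inside of the angle. With $\sigma=a_1+a_2$, the corner is the region $a_i>0$, $\sigma<\pi-\psi$. In it,

$$\ell_i=\sin a_i,\qquad t_{1,2}=\frac{\cos a_{2,1}+c\cos a_{1,2}}{\sin\psi},\qquad d^2z=\frac{\ell_1\ell_2\,da_1da_2}{\sin\psi}.$$

Writing $\Xi=c+\cos(a_1-a_2)$, we find

$$|\Delta|=\frac{\Xi\,(c+\cos\sigma)}{\sin^2\psi},\qquad t_1\ell_2+t_2\ell_1=\frac{\Xi\sin\sigma}{\sin\psi},\qquad t_1t_2+\ell_1\ell_2=\frac{\Xi\,(1+c\cos\sigma)}{\sin^2\psi}.$$

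When these are inserted into Eq. (29), $\Xi$ cancels from $|\Delta|P$. The integral at fixed $\sigma$ is

$$M(\sigma)\equiv8\int_0^\sigma\sin^2a\,\sin^2(\sigma-a)\,da=\sigma(3-2\sin^2\sigma)-3\sin\sigma\cos\sigma .$$

Thus $\int|\Delta|P\,d^2z=I/\cos^3\chi$, where

$$4I=\int_0^{\pi-\psi}\frac{M(\sigma)}{\sin^2\sigma}\big[(1+c^2)\cos\sigma+c\,(1+\cos^2\sigma)\big]d\sigma .$$

The two primitives that vanish at $\sigma=0$ are

$$\int\frac{M\cos\sigma}{\sin^2\sigma}\,d\sigma=8-\frac{3\sigma}{\sin\sigma}-2\sigma\sin\sigma-5\cos\sigma,$$

$$\int\frac{M(1+\cos^2\sigma)}{\sin^2\sigma}\,d\sigma=6-6\sigma\cot\sigma-3\sigma^2-\sigma\sin\sigma\cos\sigma+2\sin^2\sigma .$$

Evaluating them at $\sigma=\pi-\psi$ gives

$$4I=8(1+c^2)+c(13+3c^2)-(5+c^2)\,\sigma\cos\chi-3c\,\sigma^2 .$$

Adding the two types of corner, $c=\pm\sin\chi$ with $\sigma=\pi/2\pm\chi$, we obtain

$$4(I_++I_-)=16(1+\sin^2\chi)-\pi(5+\sin^2\chi)\cos\chi-6\pi\chi\sin\chi .$$

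Each type occurs twice. Equation (26) therefore gives $\Psi'=\frac\pi4\cos^3\chi-(I_++I_-)$, which is the expression used in Sec. VI.

## Appendix C: Sign of the Airy integral

Put $\tan\vartheta={\rm Ai}/{\rm Bi}$, where $\vartheta$ grows from $0$ to $\infty$ as $x$ decreases from $+\infty$. By the Wronskian relation,

$$f\equiv-\frac{d\vartheta}{dx}=\frac1{\pi({\rm Ai}^2+{\rm Bi}^2)} .$$

The integral of the last fraction in Eq. (34) becomes

$$\pi^2\,{\rm P}\!\int_0^\infty f\cot\vartheta\,d\vartheta=2\pi^2\sum_{k\ge1}\int_0^\infty f\sin2k\vartheta\,d\vartheta , \tag{C1}$$

with a smooth cutoff at large $\vartheta$.

The function $f^{-1/2}\sin\vartheta$ solves the Airy equation. This gives $-x=f^2+\frac12ff''-\frac14f'^2$, where primes denote $d/d\vartheta$. Differentiating once more,

$$f'''+4f'=2/f^2 . \tag{C2}$$

We use the known representation [16]

$$\frac1f=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{xt-t^3/12}\,dt .$$

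It shows that all $x$ derivatives of $1/f$ are positive. Since $-d/d\vartheta=f^{-1}d/dx$, the function $2/f^2$ is completely monotonic in $\vartheta$. By Bernstein's theorem, $2/f^2=\int_0^\infty e^{-y\vartheta}d\pi_+(y)$ for some positive measure $\pi_+$.

We have $f(0)=0$, and $f'\to0$ as $\vartheta\to\infty$. These conditions select the solution

$$f=\int_0^\infty\frac{1-e^{-y\vartheta}}{y(y^2+4)}\,d\pi_+(y)$$

of Eq. (C2). With the smooth cutoff,

$$\int_0^\infty(1-e^{-y\vartheta})\sin2k\vartheta\,d\vartheta=\frac{y^2}{2k(y^2+4k^2)}>0 .$$

Every term of Eq. (C1) is therefore positive.

## References

1. D. E. Khmelnitskii, Phys. Lett. A **106**, 182 (1984).
2. R. B. Laughlin, Phys. Rev. Lett. **52**, 2304 (1984).
3. I. Glozman, C. E. Johnson, and H. W. Jiang, Phys. Rev. Lett. **74**, 594 (1995).
4. T. Ando, J. Phys. Soc. Jpn. **53**, 3126 (1984).
5. Th. Koschny and L. Schweitzer, arXiv:cond-mat/0407584.
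6. C. Wang, Y. Avishai, Y. Meir, and X. R. Wang, Phys. Rev. B **89**, 045314 (2014).
7. J. T. Chalker and P. D. Coddington, J. Phys. C **21**, 2665 (1988).
8. T. V. Shahbazyan and M. E. Raikh, Phys. Rev. Lett. **75**, 304 (1995).
9. F. D. M. Haldane and K. Yang, Phys. Rev. Lett. **78**, 298 (1997).
10. M. M. Fogler, arXiv:cond-mat/9712070.
11. A. Gramada and M. E. Raikh, Phys. Rev. B **54**, 1928 (1996); arXiv:cond-mat/9601023.
12. H. A. Fertig and B. I. Halperin, Phys. Rev. B **36**, 7969 (1987).
13. Y. B. Levinson, M. I. Lubin, and E. V. Sukhorukov, Phys. Rev. B **45**, 11936 (1992); E. V. Sukhorukov, M. I. Lubin, C. Kunze, and Y. B. Levinson, Phys. Rev. B **49**, 17191 (1994).
14. D. G. Polyakov, F. Evers, A. D. Mirlin, and P. Wölfle, arXiv:cond-mat/0104417.
15. J. K. Jain and S. A. Kivelson, Phys. Rev. Lett. **60**, 1542 (1988).
16. *NIST Digital Library of Mathematical Functions*, Sec. 9.11.
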